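# The exact range of the Nassar–Yuster theorem on cliques in feedback arc sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nassar and Yuster proved that, for fixed $k$, every feedback arc set of a random $k$-partite tournament with smallest part of size $n$ contains $n-k+1$ disjoint $k$-cliques, and that this number is tight. We prove the same formula for all $k\le 2\log_2 n-3-\varepsilon$, and show that the constant $3$ is optimal. For equal parts we also determine what happens beyond this range. The answer drops to exactly $n-k-1$ and stays there until $k=2\log_2(n/e)$. It is then an explicit fraction of $n$, and it vanishes beyond $k=2\log_2 n$.

## 1. Introduction

A *$k$-partite tournament* $T$ is an orientation of a complete $k$-partite graph with parts $A_1,\dots,A_k$. It is *random* if the edges are oriented independently and uniformly. A *feedback arc set* is a set of arcs meeting every directed cycle. Let $f_k(T)$ be the largest integer such that every feedback arc set contains that many vertex-disjoint $k$-cliques.

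If the smallest part $A_1$ has size $s\ge k-1$, then $f_k(T)\le s-k+1$, as observed in [8]. Indeed, choose distinct $v_2,\dots,v_k\in A_1$. The arcs between $v_j$ and $A_j$, for $2\le j\le k$, form a forest. The remaining arcs form a feedback arc set in which no $v_j$ lies in a $k$-clique.

**Theorem (Nassar and Yuster [8]).** *Fix $k\ge2$. A random $k$-partite tournament with smallest part of size $s$ satisfies $f_k(T)=s-k+1$ with probability tending to $1$ as $s\to\infty$.*

To my knowledge this is the best previous result. Its proof uses an absorber of relative size less than $2^{-\binom k2}$, so it does not reach beyond $k=O(\sqrt{\log s})$. We find the optimal range.

**Theorem 1.** *Fix $\varepsilon>0$. A random $k$-partite tournament with smallest part of size $s$ satisfies $f_k(T)=s-k+1$ with probability tending to $1$ as $s\to\infty$, uniformly over all $k\ge 2$ with*
$$s\ge(2\sqrt2+\varepsilon)\,2^{k/2}.$$

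The next theorem shows that $2\sqrt2$ cannot be lowered, and describes the other regimes. Put
$$\psi(x)=\exp\Big(-\frac1x\int_0^x\ln(1-u)\,du\Big)=e(1-x)^{(1-x)/x}.$$
This function increases continuously from $\psi(0)=1$ to $\psi(1)=e$. We write *whp* for "with probability tending to $1$".

**Theorem 2.** *Let $T$ be a random $k$-partite tournament with all parts of size $n$, along a sequence with $k\to\infty$ and $n2^{-k/2}\to\alpha\in[0,\infty]$. Then whp*
$$
f_k(T)=\begin{cases}
n-k+1 & \text{if }\alpha>2\sqrt2,\\
n-k-1 & \text{if } e<\alpha<2\sqrt2,\\
(\psi^{-1}(\alpha)+o(1))\,n & \text{if }1\le\alpha\le e,\\
0&\text{if }\alpha<1.
\end{cases}
$$

At $\alpha=2\sqrt2$ the proof gives $n-k-1\le f_k(T)\le n-k+1$.

**Related work and method.** Clique factors in a single random graph have been studied extensively. See [7] for thresholds, [4] for the partite setting, [11] for tail bounds, and [5] for partitions into classes of logarithmic size. Here we must handle $(kn)!$ random graphs at once, one for each vertex ordering. A direct union bound fails, because a given vertex has no neighbour in a given other part with probability $2^{-n}$.

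In Section 3 we obtain almost perfect tilings with failure probability $\exp(-n^{1+c})$. The method, which combines a second moment, an overlap bound and concentration, is due to Talagrand and to Carmona and Hu [3].

The main new step is Section 4, which makes these tilings perfect. It uses the standard clique-switching gadget of the absorbing method (see [9] for the method), but does not set aside a fixed absorber. Instead, we find a leftover set that can be absorbed in many ways, and exploit the randomness of the edges at that set. Exchanging vertices through their independent neighbourhoods is an idea from [7].

Sections 5 and 6 find the exact number of obstructed vertices. The reduction to orderings and inequality (5) come from [8]. Finding large cliques in all large sets simultaneously goes back to Bollobás [2].

## 2. Preliminaries

Until the proof of Theorem 1, all parts have size $n$, $k\to\infty$, and
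$$V=A_1\cup\dots\cup A_k,\qquad a=n2^{-k/2}.$$
Inequalities are asserted for sufficiently large $k$. In Sections 2–5 we assume $a\ge1$, so $k\le2\log_2n$. Note that
$$n^k2^{-\binom k2}=na^{k-1},\qquad n^{k-1}2^{-\binom{k-1}2}=(2a)^{k-1}.\tag{1}$$
For positive constants $\gamma,\sigma,a_0$ with $\gamma a_0>2^{\sigma/2}$, we have
$$(\gamma a)^{k-1}\ge n^\sigma\quad\text{whenever }a\ge a_0.\tag{2}$$
Indeed, $(\gamma a)^{k-1}/(a2^{k/2})^\sigma$ increases with $a$, and tends to infinity with $k$ at $a=a_0$.

A vertex set is *balanced* if it meets all parts equally. A *tiling* is a family of disjoint $k$-cliques, and it is *perfect* if it covers all vertices of the graph in question. An *$i$-link* is a clique with one vertex in each part other than $A_i$.

For an ordering $\pi$ of $V$, let $B_\pi$ be the undirected graph formed by the backward arcs of $T$. These arcs form a feedback arc set, and every feedback arc set contains such a set. Hence $f_k(T)$ is the minimum over $\pi$ of the size of a largest tiling in $B_\pi$. In particular, enlarging the parts cannot decrease $f_k$.

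For fixed $\pi$, the graph $B_\pi$ is distributed as the random $k$-partite graph $G$ with edge probability $1/2$. An event holds *overwhelmingly* if it fails with probability at most $\exp(-n^{1+c})$ for some constant $c>0$. Since $(kn)!\,2^{kn}=\exp(n^{1+o(1)})$, such events permit a union bound over all orderings and all vertex subsets.

We use the inequalities of Hoeffding and Paley–Zygmund, the minimax theorem, and the following standard results [1, 6, 10].

- **Harris.** Decreasing events in a product measure on a discrete cube are positively correlated.
- **Janson.** Suppose each event $E_i$ says that a specified edge set is present in $G$. Let $\mu=\sum\Pr(E_i)$. Let $\Delta=\sum\Pr(E_i\cap E_j)$, summed over ordered pairs whose edge sets meet, including $i=j$. Then no $E_i$ occurs with probability at most $\exp(-\mu^2/(2\Delta))$.
- **Talagrand.** Let $\mathcal A,\mathcal B$ be events in a finite product probability space. Suppose that for each $\omega\in\mathcal A$ there is a nonnegative Euclidean unit vector $\xi$ with $\sum_{f:\omega_f\ne\omega'_f}\xi_f\ge\rho$ for all $\omega'\in\mathcal B$. Then $\Pr(\mathcal A)\Pr(\mathcal B)\le e^{-\rho^2/4}$.

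All our overlap computations rest on one estimate.

**Lemma 3.** *Fix $R\ge1$, and let $h$ be large. Let $b\ge2$, and let $m_1,\dots,m_h>0$ satisfy $\max m_j\le R\min m_j$. For $I\subseteq[h]$ put $g(I)=b^{\binom{|I|}2}/\prod_{j\in I}m_j$. Then*
$$\sum_{|I|\ge2}g(I)\le h^2\max\Big\{\frac b{\min m_j^2},\ g([h])\Big\}.$$

*Proof.* Let $|I|=s\ge 2$, choose a pair $I_0\subseteq I$, and put $\lambda=(s-2)/(h-2)$. With logarithms to base $2$,
$$
\log\frac{g(I)}{g(I_0)^{1-\lambda}g([h])^\lambda}
=-\frac{(s-2)(h-s)}2\log b-(1-\lambda)\sum_{j\in I\setminus I_0}\log m_j+\lambda\sum_{j\notin I}\log m_j.
$$
Each of the two sums has total weight $(s-2)(h-s)/(h-2)$. So the right side is at most
$$(s-2)(h-s)\Big(-\frac12+\frac{\log R}{h-2}\Big)\le-\frac{(s-2)(h-s)}4.$$
It remains to bound $\sum_{s=2}^h\binom hs2^{-(s-2)(h-s)/4}$. If $u=\min(s-2,h-s)\ge1$, the term is at most $(h^32^{-(h-2)/8})^u$. Thus the sum is $\binom h2+1+o(1)\le h^2$. ∎

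Let $h\in\{k-1,k\}$, and let $S_1,\dots,S_h$ be fixed subsets of distinct parts, each of size at least $cn$ for a constant $c>0$. The expected number of cliques with one vertex in each set is $\mu=2^{-\binom h2}\prod|S_j|$. Taking $b=2$ and $m_j=|S_j|$, we have $\Delta\le\mu^2\sum_{|I|\ge2}g(I)$. Janson's inequality gives
$$\Pr(\text{there is no such clique})\le\exp\Big(-\frac{\min\{c^2n^2/2,\ \mu\}}{2k^2}\Big).\tag{3}$$

## 3. Almost perfect tilings

**Lemma 4.** *Fix $x\in(0,1]$ and $a_0>\psi(x)$, and suppose $a\ge a_0$. Overwhelmingly, $G$ has a tiling of size at least $(x-o(1))n$. If $x=1$, it overwhelmingly has a tiling of size at least $n-n^{0.55}$.*

*Proof.* Put $r=\lfloor xn\rfloor$ and $b=2e^{1/k^2}$. Let $F=(Q_1,\dots,Q_r)$ and $F'=(Q'_1,\dots,Q'_r)$ be independent uniformly random ordered tilings of the complete $k$-partite graph. Write $\operatorname{ov}(F,F')$ for their number of common edges, and put
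$$M=\mathbb E\,b^{\operatorname{ov}(F,F')}.$$

*Step 1: bounding $M$.* Write $(n)_m=n(n-1)\cdots(n-m+1)$. Comparing a sum with an integral gives
$$(n)_m\ge\big(n/\psi(m/n)\big)^m.\tag{4}$$

Fix $F$. A *cell* is a triple $(i,i',I)$ with $i,i'\in[r]$, $I\subseteq[k]$ and $|I|\ge2$. Its vertices are those of $Q_i$ in the parts indexed by $I$. It *occurs* if they all lie in $Q'_{i'}$, and its weight is $b^{\binom{|I|}2}$.

The intersections $Q_i\cap Q'_{i'}$ of size at least two give vertex-disjoint occurring cells whose weights have product $b^{\operatorname{ov}(F,F')}$. So $M$ is at most the sum, over all sets of vertex-disjoint cells, of the product of their weights times the probability that they all occur.

Consider $c$ vertex-disjoint cells, with $m_j$ vertices in $A_j$ altogether. Then $m_j\le\min(r,c)$, and the cells all occur with probability at most $\prod_j1/(n)_{m_j}$. For a constant $y\in[1,e]$, Lemma 3 and (1) give
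$$\Lambda(y):=n^2\sum_{|I|\ge2}b^{\binom{|I|}2}(y/n)^{|I|}=O(k^2)\big(1+n(y/a)^{k-1}\big).$$
By (4), sets of $c$ cells contribute at most $\Lambda(\psi(x))^c/c!$ to $M$. Hence, by (2),
$$\ln M\le\Lambda(\psi(x))\le n^{1-\delta}$$
for some constant $\delta\in(0,1)$.

For $x=1$ we need a better bound. When $c\le n/2$ we may use $\psi(1/2)=e/2$ in place of $\psi(1)=e$, and $\Lambda(e/2)=O(k^2)$ by (2). Since $\Lambda(e)=o(n)$,
$$M\le e^{\Lambda(e/2)}+\sum_{c>n/2}\big(e\Lambda(e)/c\big)^c=e^{O(k^2)}.$$

*Step 2: concentration.* Let $X$ count the ordered tilings of size $r$ in $G$. Let $Y=\sum e^{\operatorname{ov}(F,F')/k^2}$, summed over all ordered pairs of them. Then $X^2\le Y$ and $\mathbb EY=M(\mathbb EX)^2$. By the Paley–Zygmund and Markov inequalities, the event
$$\mathcal A=\{X\ge\mathbb EX/2,\ \ Y\le8M^2(\mathbb EX)^2\}$$
has probability at least $1/(4M)-1/(8M)=1/(8M)$.

For $G\in\mathcal A$, let $\xi_f$ be the proportion of these tilings that contain the edge $f$. Then $\|\xi\|_2^2$ is the mean overlap of two of them. Jensen's inequality gives
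$$\|\xi\|_2^2\le k^2\ln(Y/X^2)\le k^2\ln(32M^2).$$

Let $\mathcal B$ be the set of graphs with no tiling of size greater than $r-t$. If $G'\in\mathcal B$, each tiling of size $r$ in $G$ has at least $t$ edges outside $G'$. Averaging gives $\sum_{f\in G\setminus G'}\xi_f\ge t$. By Talagrand's inequality,
$$\Pr(\mathcal B)\le8M\exp\Big(-\frac{t^2}{4k^2\ln(32M^2)}\Big).$$
For $t=\lceil n^{1-\delta/4}\rceil$ this is at most $\exp(-n^{1+\delta/2-o(1)})$. For $x=1$ and $t=\lceil n^{0.55}\rceil$ it is at most $\exp(-n^{1.1-o(1)})$. ∎

## 4. Perfect tilings

For $v\in A_i$ and $j\ne i$, write $d_j(v)=|N(v)\cap A_j|/n$. Given constants $\tau,\beta\in(0,1)$, call $v$

- *typical* if $d_j(v)\ge0.495$ for all $j\ne i$;
- *usable* if $d_j(v)\ge\tau$ for all $j\ne i$, and $\prod_{j\ne i}d_j(v)\ge\beta^{k-1}$.

**Proposition 5.** *Fix $a_0>e$ and $\tau,\beta\in(0,1)$ with $\sqrt2\,\beta a_0>1$, and suppose $a\ge a_0$. Overwhelmingly, $G$ has the following property. If $W$ is a balanced set of usable vertices, $|V\setminus W|\le n^{0.4}$, and all but at most $n^{0.4}$ vertices of $W$ are typical, then $G[W]$ has a perfect tiling.*

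We keep these hypotheses throughout this section, and put $t=\lceil n^{0.55}\rceil$.

### 4.1 Ready sets

For a family $\mathcal K$ of vertex sets, let $\varphi(\mathcal K)$ be the probability that a uniformly random subset of $V$ contains no member of $\mathcal K$. Call $\mathcal K$ *large* if $\varphi(\mathcal K)\le\exp(-n^{0.7})$, and *small* otherwise. A family containing a large family is large.

Let $i(r)\in[k]$ be congruent to $r$ modulo $k$. We define readiness of a set $U\subseteq V$ recursively:

- $U$ is *$0$-ready* if $G[U]$ has a perfect tiling.
- For $r\ge1$, let $\mathcal K(U,r)$ be the family of $i(r)$-links $K\subseteq U$ such that $U\setminus K$ is $(r-1)$-ready. Then $U$ is *$r$-ready* if $\mathcal K(U,r)$ is large.

Informally, an $r$-ready set can absorb $r$ new vertices with random neighbourhoods. The essential point is that $\mathcal K(U,r)$ depends only on $G[U]$.

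Let $X\subseteq V$ with $|X|\le n^{0.6}$, and let $1\le r\le n$. A vertex $u\in X\cap A_{i(r)}$ *fails* $(X,r)$ if $\mathcal K(V\setminus X,r)$ is large but has no member contained in $N(u)$.

**Lemma 6.** *Overwhelmingly, $G$ has the following four properties.*

**(P1)** *For every $i$ and all sets $S_j\subseteq A_j$ $(j\ne i)$ with $|S_j|\ge\tau n/2$ and $\prod|S_j|\ge(\beta n)^{k-1}/2$, there is an $i$-link in $\bigcup S_j$.*

**(P2)** *For every $i$ and all sets $S_j\subseteq A_j$ $(j\ne i)$ with $|S_j|\ge0.49n$, the family $\mathcal K$ of $i$-links in $\bigcup S_j$ satisfies $\varphi(\mathcal K)\le\exp(-n^{0.8})$.*

**(P3)** *For every balanced $U$ with $|V\setminus U|\le n^{0.6}$, some tiling of $G[U]$ leaves exactly $t$ vertices of each $U\cap A_i$ uncovered.*

**(P4)** *There is a set $E$ of at most $n^{0.4}$ vertices such that no vertex outside $E$ fails any pair $(X,r)$ with $X\supseteq E$.*

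*Proof.* For (P1)–(P3), it suffices by a union bound to consider fixed sets.

(P1) By (1) and (2), the expected number of links is at least $(2\beta a)^{k-1}/2\ge n^{1+c}$ for some constant $c>0$. Apply (3).

(P2) The neighbourhoods of the $n$ vertices of $A_i$ are independent of each other and of $\mathcal K$. Thus $\mathbb E[\varphi(\mathcal K)^n]$ is the probability that $A_i\cup\bigcup S_j$ contains no $k$-clique. The expected number of such cliques is at least $n(0.49a)^{k-1}\ge n^{1.81}$, by (2) and $0.49e>2^{0.405}$. By (3) and Markov's inequality,
$$\Pr\big(\varphi(\mathcal K)>\exp(-n^{0.8})\big)\le\exp\big(n^{1.8}-n^{1.81-o(1)}\big).$$

(P3) Apply Lemma 4 to $G[U]$, with $x=1$ and a constant between $e$ and $a_0$. Discard cliques if necessary.

(P4) Suppose no such $E$ exists, and put $\ell=\lceil n^{0.4}\rceil$. We can successively choose distinct vertices $u_1,\dots,u_\ell$ and pairs $(X_s,r_s)$ such that
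$$\{u_1,\dots,u_s\}\subseteq X_s\qquad\text{and}\qquad u_s\text{ fails }(X_s,r_s).$$
There are at most $\exp(\ell n^{0.6+o(1)})$ possible sequences of these data. Fix one, and let $F_s$ be the event that $u_s$ fails $(X_s,r_s)$.

The graph $G-\{u_1,\dots,u_s\}$ determines the events $F_{s+1},\dots,F_\ell$ and the family $\mathcal K(V\setminus X_s,r_s)$. The edges at $u_s$ are independent of that graph. So, conditionally on it, $F_s$ has probability at most $\exp(-n^{0.7})$. It follows that $\Pr(\bigcap_s F_s)\le\exp(-\ell n^{0.7})$. Summing over the sequences, (P4) fails with probability at most $\exp(-n^{1.1}/2)$. ∎

For the rest of this section, $G$ is a fixed graph satisfying (P1)–(P4).

### 4.2 Finding a ready set

**Lemma 7.** *Every family $\mathcal K$ as in (P2) carries a probability distribution under which every subfamily of measure at least $1/(4k)$ is large.*

*Proof.* Suppose not. By the minimax theorem, there is a distribution on small subfamilies that covers each member of $\mathcal K$ with probability at least $1/(4k)$. Take $L=\lceil4k^2\ln n\rceil$ independent samples. The expected number of uncovered members is at most $n^{k-1}e^{-L/(4k)}<1$. So $\mathcal K$ is a union of $L$ small families. Harris's inequality gives
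$$\varphi(\mathcal K)\ge\exp(-Ln^{0.7})>\exp(-n^{0.8}),$$
contradicting (P2). ∎

**Lemma 8.** *Let $U$ be a balanced set of typical vertices with $|V\setminus U|\le n^{0.5}$. There is a set $S\subseteq U$, with $t$ vertices in each part, such that $U\setminus S$ is $tk$-ready.*

*Proof.* Put $m=2t+\lceil tk\log_2n\rceil$, so that $n^{0.5}+mk^2\le n^{0.6}$. After the deletion of any $n^{0.6}$ vertices, a typical vertex still has at least $0.49n$ neighbours in each other part. By (P2), we can therefore greedily choose disjoint $k$-cliques $Q_1,\dots,Q_m\subseteq U$.

Consider the following random process, with $m$ rounds of $k$ steps each. In round $j$, go through the vertices $z$ of $Q_j$ in the order of parts $A_k,A_{k-1},\dots,A_1$. For $z\in A_i$, consider the $i$-links in $N(z)\cap U$ that avoid $Q_1,\dots,Q_m$ and all previously chosen links. Choose one of them, $K_z$, according to a distribution given by Lemma 7.

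At the end, delete all the cliques $\{z\}\cup K_z$ from $U$. Use (P3), with a fixed rule, to tile what remains apart from $t$ vertices in each part. Call the uncovered set the *outcome*. Some outcome $S$ has probability at least $n^{-tk}$. Fix this $S$.

A *history* is an initial sequence of choices that has positive probability. Let $p(H)$ be the conditional probability of the outcome $S$ given the history $H$. If $p(H)>0$, all links in $H$ avoid $S$. For a set $J$ of completed rounds, let $K_H(J)$ be the union of the links chosen in those rounds.

**Claim.** *Let $H$ consist of $j$ complete rounds, with $p(H)>0$. Let $J\subseteq[j]$, and let $r\ge0$ be an integer. If*
$$m-j\ge2r+\log_2(1/p(H)),$$
*then $U\setminus(S\cup K_H(J))$ is $rk$-ready.*

Suppose first that $r=0$. Extend $H$ to a full history with outcome $S$. Take the final tiling of that history, the cliques $Q_\ell$ for $\ell\in J$, and the cliques $\{z\}\cup K_z$ for $z\in Q_\ell$ with $\ell\notin J$. Together they tile the required set perfectly.

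We now use induction on $m-j$. We may assume $r\ge1$, so $j<m$. If some extension $H'$ of $H$ by one round has $p(H')\ge2p(H)$, apply the induction hypothesis to $H'$ with the same $J$ and $r$.

Otherwise, by averaging, every extension of $H$ by at most $k$ steps has value of $p$ less than $2p(H)$. For $0\le s\le k$, call an $s$-step extension $H_s$ *good* if
$$p(H_s)\ge\Big(1-\frac s{2k}\Big)p(H).$$
Let $U(H_s)$ be obtained from $U\setminus(S\cup K_H(J))$ by deleting the $s$ new links. We show by downward induction on $s$ that $U(H_s)$ is $(rk-s)$-ready whenever $H_s$ is good.

For $s=k$, we have $p(H_k)\ge p(H)/2$. Hence
$$m-j-1\ge2(r-1)+\log_2(1/p(H_k)),$$
and the outer induction hypothesis applies to $H_k$, $J\cup\{j+1\}$ and $r-1$.

For $s<k$, let $\theta$ be the probability that the next step from $H_s$ gives a good extension. Then
$$1-\frac s{2k}\le\frac{p(H_s)}{p(H)}\le2\theta+1-\frac{s+1}{2k},$$
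so $\theta\ge1/(4k)$. By Lemma 7, the links giving good extensions form a large family. They are $i(rk-s)$-links, since $i(rk-s)=k-s$. They lie in $U(H_s)$, since they avoid $S$ and all earlier links. Deleting any one of them leaves an $(rk-s-1)$-ready set. Thus $U(H_s)$ is $(rk-s)$-ready.

The case $s=0$ proves the claim. The lemma follows by applying it to the empty history, with $J=\varnothing$ and $r=t$. ∎

### 4.3 Proof of Proposition 5

Let $E$ be given by (P4). We first cover, by disjoint $k$-cliques in $W$, all vertices of $W$ that are atypical or belong to $E$. This can be done greedily using (P1). Indeed, each such vertex is usable, and at most $n^{0.4}+2kn^{0.4}\le n^{0.5}$ vertices are unavailable at any time. Each of its neighbourhoods therefore retains a proportion at least $1-n^{-0.5}/\tau$ of its vertices, and $(1-n^{-0.5}/\tau)^{k-1}\ge1/2$.

The uncovered part $U$ of $W$ avoids $E$ and satisfies the hypotheses of Lemma 8. Take the resulting set $S$, and label it $u_1,\dots,u_{tk}$ with $u_r\in A_{i(r)}$. Put $U_{tk}=U\setminus S$.

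For $r=tk,tk-1,\dots,1$, suppose that we have an $r$-ready set $U_r$, obtained from $U_{tk}$ by deleting $tk-r$ links. The set $X=V\setminus U_r$ contains $E\cup S$, and $|X|\le n^{0.5}+tk^2\le n^{0.6}$. Since $u_r\notin E$, it does not fail $(X,r)$. As $\mathcal K(U_r,r)$ is large, some $K\in\mathcal K(U_r,r)$ lies in $N(u_r)$. Add $\{u_r\}\cup K$ to the tiling and put $U_{r-1}=U_r\setminus K$. This set is $(r-1)$-ready.

Finally, $G[U_0]$ has a perfect tiling, which completes the tiling of $W$. ∎

## 5. Degrees in an arbitrary ordering

**Lemma 9.** *Fix $0<\tau\le0.001$ and $0<\beta\le0.27$. Whp the following hold in $B_\pi$, for every ordering $\pi$ and every part $A_i$.*

1. *Only $O(k)$ vertices of $A_i$ are atypical.*
2. *At most $k+1$ vertices of $A_i$ are unusable.*
3. *If $\beta+\tau<1/4$, at most $k-1$ vertices of $A_i$ are unusable.*

*Proof.* Let $q$ be a large absolute constant. By Hoeffding's inequality and a union bound, whp $T$ has the following property. For any $i\ne j$ and any $\ell\le q$ distinct vertices of $A_i$, each of the $2^\ell$ orientation patterns towards these vertices occurs at $(2^{-\ell}\pm n^{-1/3})n$ vertices of $A_j$.

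Assume this property, and fix $\pi$, written $<$. We first prove three facts for a fixed pair $i\ne j$.

*Two vertices.* Let $u<v$ lie in $A_i$. Every path $v\to w\to u$ contains a backward arc. Hence
$$d_j(u)+d_j(v)\ge\tfrac14-o(1).\tag{5}$$

*Three vertices.* If distinct $u,u'\in A_i$ lie on the same side of $v\in A_i$, then
$$d_j(u)+d_j(u')+2d_j(v)\ge\tfrac58-o(1).\tag{6}$$
By reversing the order and all arcs if necessary, we may assume $u<u'<v$. Consider the contribution of $w\in A_j$ to $n$ times the left side.

If $v\to w$, it contributes at least $\mathbf 1_{w\to u}+\mathbf 1_{w\to u'}$: either $w<v$ and it contributes at least $2$, or $w$ follows all three vertices. These vertices contribute at least $(1/2-o(1))n$ in total. If $w\to v$ and $u'\to w\to u$, then $w$ contributes at least $1$. There are $(1/8+o(1))n$ such vertices. This proves (6).

*Many vertices.* Fewer than $q$ vertices of $A_i$ have $d_j<0.495$. To see this, take any $q$ vertices of $A_i$. An additional vertex has $q+1$ possible positions relative to them. For a uniformly random orientation pattern, the number of backward arcs at each position has distribution $\operatorname{Bin}(q,1/2)$. For large $q$, at least a $0.999$ proportion of the patterns therefore give at least $0.499q$ backward arcs at every position. So the average of $d_j$ over the $q$ vertices is at least $0.999\cdot0.499-o(1)>0.495$.

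The last fact proves statement 1.

Call $v\in A_i$ *deficient* if $d_j(v)<\tau$ for some $j\neq i$. Let $J$ be the set of indices $j$ for which such a vertex exists. By (5), each $j\in J$ has a unique such vertex $v_j$. Thus there are at most $|J|\le k-1$ deficient vertices.

Call the other unusable vertices of $A_i$ *weak*. If a weak vertex has $d_j<0.495$ for exactly $\ell$ indices, then $\tau^\ell\,0.495^{k-1}<\beta^{k-1}$. Hence $\ell\ge c(k-1)$ for a constant $c>0$. By the last fact, there are at most $C=q/c$ weak vertices.

If $|J|\le k-1-C$, statements 2 and 3 follow. So assume that $J$ omits at most $C$ of the indices $j\ne i$. By (5), every weak vertex $u$ satisfies
$$d_j(u)\ge\tfrac14-\tau-o(1)\qquad(j\in J).$$
Its other degrees are at least $\tau$, so the geometric mean of its degrees is at least $1/4-\tau-o(1)$. If $\beta+\tau<1/4$, there are consequently no weak vertices. This proves statement 3.

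For statement 2, suppose there are three weak vertices. For each $j\in J$, all three have $d_j\ge0.248$. Two of them lie on the same side of $v_j$, and by (6) their values of $d_j$ sum to at least $0.622$. The product of the three values is therefore at least $0.248^2\cdot0.374>0.023$. Multiplying over all $j\ne i$ gives
$$0.023^{k-1}\tau^{3C}\le\beta^{3(k-1)}.$$
This is false for large $k$, because $\beta^3<0.02$. So there are at most two weak vertices. ∎

**Proof of the lower bounds in Theorem 2.** Suppose $\alpha>e$. Choose $a_0\in(e,\alpha)$, $\beta=0.27$ and $\tau=0.001$. Then $\sqrt2\,\beta a_0>1$. By a union bound, whp every $B_\pi$ has the property in Proposition 5, and the conclusions of Lemma 9 hold.

Given $\pi$, delete $k+1$ vertices from each part, including all unusable vertices. The remaining set has $O(k^2)$ atypical vertices, so it has a perfect tiling. Thus $f_k(T)\ge n-k-1$.

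If $\alpha>2\sqrt2$, choose instead
$$2\sqrt2<a_0<\alpha,\qquad \frac1{\sqrt2\,a_0}<\beta<\frac14,\qquad 0<\tau<\min\{0.001,\ \tfrac14-\beta\}.$$
Now it suffices to delete $k-1$ vertices from each part, so $f_k(T)\ge n-k+1$.

If $1<\alpha\le e$, apply Lemma 4 to each fixed positive $x<\psi^{-1}(\alpha)$, and take a union bound over orderings. For $\alpha\le1$ there is nothing to prove. ∎

## 6. Upper bounds

The next lemma lets us destroy a sparse family of cliques by choosing the positions of the vertices of one part.

**Lemma 10.** *Suppose $a$ tends to a finite positive limit. Fix $c,\delta>0$ and an integer $L>1/\delta$. Let $h\in\{k-1,k\}$, and let $S_1,\dots,S_h$ be fixed subsets of distinct parts, with*
$$|S_j|\ge cn,\qquad \mu:=2^{-\binom h2}\prod|S_j|\le n^{1-\delta}.$$
*Fix an ordering of $S_2\cup\dots\cup S_h$. Fix a bounded number of gaps in it, such that between any two of them lies the whole of some $S_j$.*

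*Call a gap dangerous for $w\in S_1$ if inserting $w$ there creates an $h$-clique of backward arcs. Then whp every $w\in S_1$ has fewer than $L$ dangerous gaps.*

*Proof.* A *candidate* is a transversal of $S_1,\dots,S_h$ together with a gap for its vertex in $S_1$. It is *realised* if all its arcs are then backward. This has probability $2^{-\binom h2}$. A transversal cannot be realised at two different gaps, since one of its vertices lies between them.

Define $g$ as in Lemma 3, with $b=2$ and $m_j=|S_j|$. Consider pairs of realised candidates sharing between $2$ and $h-1$ vertices. Their expected number is at most
$$O(\mu^2)\sum_{j=1}^h\ \sum_{I\subseteq[h]\setminus\{j\},\ |I|\ge2}g(I).$$
Since $2^{-h}=O(n^{-2})$, we have
$$g([h]\setminus\{j\})=|S_j|\,2^{-(h-1)}/\mu=O(1/(n\mu)).$$
By Lemma 3, the expectation is $O(k^3)(\mu^2/n^2+\mu/n)=o(1)$.

So whp any vertex $w$ with $L$ dangerous gaps lies in $L$ realised candidates that pairwise share only $w$. These candidates have disjoint edge sets. The expected number of such configurations is therefore
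$$O\big(|S_1|(\mu/|S_1|)^L\big)=O(n^{1-\delta L})=o(1).\qquad∎$$

**Proof of the upper bounds in Theorem 2.** The bound $n-k+1$ was proved in the introduction. Three cases remain.

**Case $e<\alpha<2\sqrt2$.** Choose $\delta>0$ with $2\log_2(\alpha/2)<1-\delta$, and an integer $L>1/\delta$. Fix distinct vertices $z_1,z_2,v_2,\dots,v_k\in A_1$. We construct an ordering $\pi$ in which none of these $k+1$ vertices lies in a $k$-clique of $B_\pi$.

Expose all arcs at $A_1$. Call the indices $3,\dots,4L+2$ *special*, and the indices $4L+3,\dots,k$ *ordinary*. For each ordinary $j$, place each $w\in A_j$ in one of four sets:

- $I_1$, if $w\to v_j$ and $w\to z_1$;
- $I_2$, if $w\to v_j$ and $z_1\to w$;
- $I_3$, if $v_j\to w$ and $w\to z_2$;
- $I_4$, if $v_j\to w$ and $z_2\to w$.

For each special $j$, form an ordered block $D_j$ consisting of the in-neighbours of $v_j$ in $A_j$, then $v_j$, then its out-neighbours in $A_j$. Order $V\setminus A_2$ as
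$$I_1,\ z_1,\ I_2,\ \{v_j:j\text{ ordinary}\},\ I_3,\ z_2,\ I_4,\ D_3,\dots,D_{2L+2},\ v_2,\ D_{2L+3},\dots,D_{4L+2},$$
followed by the rest of $A_1$. Break ties by a fixed rule.

For $j\ge3$, no arc between $v_j$ and $A_j$ is backward. For ordinary $j$, the vertices of $A_j$ joined to $z_1$ by a backward arc are those with $v_j\to w\to z_1$. For $z_2$ they are those with $z_2\to w\to v_j$. Whp all these sets have size $(1/4+o(1))n$, and the corresponding sets for special $j$ have size $(1/2+o(1))n$. Condition on arcs at $A_1$ for which this holds.

Use the $2L$ gaps immediately before $D_3,\dots,D_{2L+2}$ and the $2L$ gaps immediately after $D_{2L+3},\dots,D_{4L+2}$. Any two of these gaps are separated by a whole special part.

For each $z\in\{z_1,z_2\}$, apply Lemma 10 with $h=k-1$. Take $S_1=A_2$, and take the other sets to be the backward neighbourhoods of $z$ in $A_3,\dots,A_k$. The arcs among these sets are still unexposed. By (1),
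$$\mu=(2a)^{k-1}4^{-k+o(k)}=n^{2\log_2(\alpha/2)+o(1)}\le n^{1-\delta}.$$
So whp each $w\in A_2$ has at most $2L-2$ gaps that are dangerous in either application. In particular, it has a safe gap on each side of $v_2$.

Insert $w$ in a safe gap before $v_2$ if $w\to v_2$, and in a safe gap after $v_2$ otherwise. These insertions do not interact, since $A_2$ spans no arcs. Now neither $z_1$ nor $z_2$ lies in a $k$-clique of $B_\pi$. Neither does any $v_j$, as it has no backward arc to or from $A_j$. Thus $f_k(T)\le n-k-1$.

**Case $1\le\alpha\le e$.** For $\alpha=e$ the bound is trivial. Otherwise fix $x\in(\psi^{-1}(\alpha),1)$, put $r=\lfloor xn\rfloor$, and fix one ordering $\pi$. The expected number of tilings of size $r$ in $B_\pi$ is
$$\frac{((n)_r)^k}{r!}\,2^{-r\binom k2}.$$
We have $((n)_r)^{1/r}=(1+o(1))n/\psi(x)$ and $r!\ge(r/e)^r$. By (1), the $r$-th root of the expectation is at most
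$$O(1)\Big(\frac{\alpha+o(1)}{\psi(x)}\Big)^k=o(1).$$
Hence whp $f_k(T)<xn$.

**Case $\alpha<1$.** By enlarging the parts, we may assume $0<\alpha<1$. Apply Lemma 10 with $h=k$ and $S_j=A_j$. Here $\mu=na^{k-1}\le n^{1-\delta}$ for some constant $\delta>0$. Order $A_2,\dots,A_k$ consecutively, and choose $L>1/\delta$ gaps between parts. Whp every vertex of $A_1$ has a safe gap. Inserting each vertex in such a gap gives a graph $B_\pi$ with no $k$-clique, so $f_k(T)=0$.

This completes the proof of Theorem 2. ∎

**Proof of Theorem 1.** The upper bound always holds. If the theorem were false, there would be a sequence of admissible part sizes, with $s\to\infty$, along which the lower bound fails with probability bounded away from zero. Pass to a subsequence on which either $k$ is constant, or $k\to\infty$ and $s2^{-k/2}\to\alpha\in(2\sqrt2,\infty]$.

The first case contradicts the theorem of Nassar and Yuster. In the second, restrict every part to $s$ vertices. Theorem 2 and the monotonicity of $f_k$ give $f_k(T)\ge s-k+1$ whp, again a contradiction. ∎
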